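\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\rm(\alph*)}}

\newcommand{\SG}{\mathfrak{S}}
\newcommand{\Deq}{\overset{D}{\simeq}}
\newcommand{\Des}{\mathrm{Des}_L}
\newcommand{\cone}{\mathrm{cone}}
\newcommand{\sfB}{\mathsf{B}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\tle}{\trianglelefteq}

\title{Equivalence classes of arbitrary weak Bruhat intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call two left weak Bruhat intervals of a finite Coxeter group equivalent if some poset isomorphism between them preserves left descent sets. The equivalence classes correspond to the isomorphism classes of weak Bruhat interval modules of the $0$-Hecke algebra. For lower and upper descent intervals of $\SG_n$, Choi--Nam--Oh found the two extreme members of the class, and they described the class by tableaux under a condition on an associated diagram.

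We determine every class in every finite Coxeter group. The classes of intervals $[\sigma,\xi\sigma]_L$ with $\xi$ fixed are the fibers of a lattice homomorphism onto the order ideals of an explicit poset on the Bruhat covers of $\xi$, and we give formulas for the extreme members of each class. The quotient is the largest distributive one for every $\xi$ exactly when the group is simply laced. For $\SG_n$, we describe all classes by tableaux, show that the condition of Choi--Nam--Oh is necessary for their description, and index the classes by noncrossing path partitions of permutation diagrams. It follows that there are $n!\,(\kappa+o(1))^n$ classes, where $1.45<\kappa\le4$. Finally, we show that descent-preserving isomorphism does not classify the modules of arbitrary labeled posets when $n\ge 6$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many $0$-Hecke modules arising in the theory of quasisymmetric functions have a weak Bruhat interval as a basis. Jung--Kim--Lee--Oh \cite{JKLO} attached a module $\sfB(I)$ to each left weak Bruhat interval $I$ of the symmetric group $\SG_n$ and asked for a classification of these modules. Bardwell--Searles \cite{BS} extended the construction to every finite Coxeter group $W$.

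The relation that governs this problem is $\Deq$, where $I\Deq J$ means that some poset isomorphism $I\to J$ preserves left descent sets. An equivalence class $C$ is ordered by declaring $[\sigma,\rho]_L\preceq[\sigma',\rho']_L$ when $\sigma\preceq_R\sigma'$. Kim--Lee--Oh \cite{KLO} proved that for $\SG_n$ the poset $(C,\preceq)$ is a right weak Bruhat interval, and they described the classes coming from regular Schur labeled skew shape posets. They conjectured that $\sfB(I)\cong\sfB(J)$ only if $I\Deq J$. Liao--Yang--Yu \cite{LYY} gave a type-independent criterion for $\Deq$, proved this conjecture in all types, and extended the interval property to all finite $W$. It thus remains to list the classes and to describe each of them.

Choi--Nam--Oh \cite{CNO} took up this question for the \emph{lower} and \emph{upper descent intervals} of $\SG_n$. These are the intervals $[w_0(J),\rho]_L$ and $[\sigma,w_0w_0(J)]_L$, where $w_0(J)$ is the longest element of a standard parabolic subgroup. For the class $C$ of such an interval they constructed $\min C$ and $\max C$ \cite[Theorem 4.12]{CNO}. When an associated diagram has no strictly upper-right pair, they identified $(C,\preceq)$ with a poset of standard tableaux \cite[Theorem 4.16]{CNO}. They recorded the description of an arbitrary class as an open problem, and they asked for analogues in types $B$ and $D$ \cite[Sections 4.2 and 6]{CNO}. The purpose of this paper is to solve that problem with no restriction on the interval, the diagram, or the finite Coxeter group.

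In Section~\ref{sec:general}, we fix $\xi\in W$ and consider the intervals $[\sigma,\xi\sigma]_L$. Their bottom elements form a lattice $L_\xi$. We define a partial order on the Bruhat covers of $\xi$ and prove that the classes are the fibers of a lattice homomorphism from $L_\xi$ onto its order ideals. This lists the classes without repetition and yields formulas for $\min C$ and $\max C$ (Theorem~\ref{thm:main}). For $\xi=e$ it is the known fact that the descent map is a lattice homomorphism \cite{LC}, which is also the starting point of the proof. We then show that, in simply laced types and only in those, $\Deq$ is always the finest congruence on $L_\xi$ with a distributive quotient (Theorem~\ref{thm:universal}).

In Section~\ref{sec:classical}, we make these results explicit in the classical types. Every class in $\SG_n$ is described by tableaux (Theorem~\ref{thm:tableaux}). For descent intervals this removes the hypothesis of \cite[Theorem 4.16]{CNO} and shows that the description given there fails whenever the hypothesis does (Corollary~\ref{cor:CNO}). Corollary~\ref{cor:BD} supplies the fillings asked for in types $B$ and $D$. We then index the classes in $\SG_n$ by noncrossing path partitions (Theorem~\ref{thm:paths}) and prove that their number is $n!\,(\kappa+o(1))^n$ for a constant $\kappa$, which we bound but do not determine. Only an exponentially small proportion of the classes contain a descent interval (Theorem~\ref{thm:count}).

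In Section~\ref{sec:posets}, we ask whether the same relation classifies the modules $\bfM_P$ of arbitrary labeled posets. It does not: for $n\ge6$ there are $2^{\lfloor n/6\rfloor}$ pairwise nonisomorphic posets on $[n]$ with isomorphic modules (Theorem~\ref{thm:counter}).

\section{Preliminaries}

\subsection{Roots and the weak Bruhat orders}

Throughout, $(W,S)$ is a finite Coxeter system with identity $e$, length function $\ell$ and longest element $w_0$. Let $\Phi$ be its root system in a Euclidean space $V$, normalized by $(\beta,\beta)=2$. Denote the positive roots by $\Phi^+$, the simple roots by $\Delta=\{\alpha_s\mid s\in S\}$, and the reflection in $\beta$ by $t_\beta$. For $x\in W$, put
\[
N(x):=\{\beta\in\Phi^+\mid x^{-1}\beta<0\},\qquad \Des(x):=\{s\in S\mid \alpha_s\in N(x)\}.
\]
The weak Bruhat orders are given by $x\preceq_Ry$ if $N(x)\subseteq N(y)$, and $x\preceq_Ly$ if $x^{-1}\preceq_Ry^{-1}$. We use the following standard facts; see \cite[Chapters 3 and 4]{BB}.
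\begin{enumerate}[label={\rm(W\arabic*)}]
\item We have $|N(x)|=\ell(x)$. For $\beta\in\Phi^+$, we have $\ell(xt_\beta)>\ell(x)$ if and only if $x\beta>0$.
\item We have $\ell(xy)=\ell(x)+\ell(y)$ if and only if $N(x^{-1})\cap N(y)=\emptyset$. In that case $N(xy)=N(x)\sqcup xN(y)$, and multiplication gives poset isomorphisms $[e,y]_R\to[x,xy]_R$ and $[e,x]_L\to[y,xy]_L$.
\item The poset $(W,\preceq_R)$ is a lattice graded by $\ell$, in which the join of $J\subseteq S$ is $w_0(J)$. Moreover, $N(xw_0)=\Phi^+\setminus N(x)$.
\end{enumerate}
The symbols $\vee$ and $\wedge$ always refer to $\preceq_R$.

For $R\subseteq\Phi$, let $X(R):=\{x\in W\mid x^{-1}R\subseteq\Phi^+\}$, and let $\cone(R)$ be the set of nonnegative linear combinations of $R$. The next lemma is the usual way of treating sets of roots as posets (cf.\ \cite{Reiner}).

\begin{lemma}\label{lem:farkas}
Suppose that $X(R)\ne\emptyset$. A root $\beta$ satisfies $x^{-1}\beta>0$ for all $x\in X(R)$ if and only if $\beta\in\cone(R)$.
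\end{lemma}
\begin{proof}
The cone $\{v\in V\mid (v,\eta)\ge0\text{ for all }\eta\in R\}$ has nonempty interior, so it is the union of the closed chambers indexed by $X(R)$. The first condition therefore says that $(\,\cdot\,,\beta)$ is nonnegative on this cone. Now apply Farkas' lemma.
\end{proof}

\subsection{Modules from intervals and posets}

The $0$-Hecke algebra of $W$ is the $\mathbb C$-algebra generated by idempotents $\pi_s$ ($s\in S$) subject to the braid relations. For a nonempty left weak Bruhat interval $I$, the module $\sfB(I)$ has basis $I$ and action
\begin{equation}\label{eq:action}
\pi_s\cdot x=\begin{cases}
x&\text{if }s\in\Des(x),\\
sx&\text{if }s\notin\Des(x)\text{ and }sx\in I,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\begin{theorem}[\cite{LYY}]\label{thm:LYY}
For left weak Bruhat intervals $I$ and $J$, we have $\sfB(I)\cong\sfB(J)$ if and only if $I\Deq J$.
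\end{theorem}

This theorem is needed only to read our results as statements about modules.

For a poset $P$ on $[n]=\{1,\dots,n\}$, let
\[
\Sigma_L(P):=\{x\in\SG_n\mid x(a)\le x(b)\text{ whenever }a\preceq_Pb\}.
\]
Formula \eqref{eq:action} with $\Sigma_L(P)$ in place of $I$ defines the poset module $\bfM_P$ \cite{DHT,KLO}. Every interval of $\SG_n$ has the form $\Sigma_L(P)$ \cite{BW}.

\section{Equivalence classes in finite Coxeter groups}\label{sec:general}

\subsection{A complete invariant}

Call $\xi=\rho\sigma^{-1}$ the \emph{shape} of $[\sigma,\rho]_L$. By (W2) and (W3), the intervals of shape $\xi$ are
\[
I(\xi,\sigma):=[\sigma,\xi\sigma]_L=\{u\sigma\mid u\preceq_L\xi\},\qquad \sigma\in L_\xi:=X(N(\xi^{-1}))=[e,\xi^{-1}w_0]_R .
\]
The Bruhat covers of $\xi$ are indexed by
\[
\Cov(\xi):=\{\beta\in\Phi^+\mid \ell(\xi t_\beta)=\ell(\xi)+1\}.
\]
This is a subset of $N(\xi^{-1}w_0)$, called the set of Bruhat inversions of $\xi^{-1}w_0$ in \cite{Enomoto}. For $\sigma\in L_\xi$, define
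\[
\chi_\xi(\sigma):=N(\sigma)\cap\Cov(\xi).
\]

\begin{lemma}[cf.\ {\cite[Section 2.3]{Enomoto}}]\label{lem:walls}
We have
\[
\Cov(\xi)=\{u^{-1}\alpha_s\mid u\preceq_L\xi,\ s\in S,\ su\not\preceq_L\xi\}.
\]
If both $u$ and $su$ lie in $[e,\xi]_L$, then one of $\pm u^{-1}\alpha_s$ lies in $N(\xi^{-1})$.
\end{lemma}
\begin{proof}
Let $u\preceq_L\xi$ and $\beta=u^{-1}\alpha_s$. The sets $N(u^{-1})$ and $N(u^{-1}s)$ differ exactly by the positive one of $\pm\beta$. This gives the last assertion. It also shows that $su\not\preceq_L\xi$ if and only if $\beta>0$ and $\xi\beta>0$. In that case $\xi t_\beta=(\xi u^{-1})su$ is longer than $\xi$ and has length at most $\ell(\xi)+1$, so $\beta\in\Cov(\xi)$.

Conversely, let $\beta\in\Cov(\xi)$. The strong exchange property gives a length-additive factorization $\xi t_\beta=vsu$ with $\xi=vu$. Comparing lengths, we get $u\preceq_L\xi$. Since $t_\beta=u^{-1}su$ and $u^{-1}\alpha_s>0$, we have $\beta=u^{-1}\alpha_s$. Finally $\xi\beta>0$, so $su\not\preceq_L\xi$.
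\end{proof}

\begin{proposition}\label{prop:invariant}
We have $I(\xi,\sigma)\Deq I(\xi',\sigma')$ if and only if $\xi=\xi'$ and $\chi_\xi(\sigma)=\chi_\xi(\sigma')$.
\end{proposition}
\begin{proof}
We first recall from \cite[Proposition 4.1]{KLO} and \cite[Section 3]{LYY} why a descent-preserving poset isomorphism $f$ is a translation. Let $s\notin\Des(x)$. If $r\ne s$ is not a descent of $x$, then $(sx)^{-1}\alpha_r=x^{-1}(\alpha_r+c\alpha_s)$ with $c\ge0$, and this root is positive. Hence $\Des(sx)\setminus\Des(x)=\{s\}$. It follows that
\begin{equation}\label{eq:translation}
f(sx)=sf(x)\quad\text{whenever $x$ and $sx$ lie in the domain of $f$.}
\end{equation}
For $f:I(\xi,\sigma)\to I(\xi',\sigma')$, this forces $f(u\sigma)=u\sigma'$ and $\xi=\xi'$.

If $\xi=\xi'$, the map $u\sigma\mapsto u\sigma'$ is a poset isomorphism by (W2), so it remains to decide when it preserves descents. We have $s\in\Des(u\sigma)$ if and only if $\sigma^{-1}(u^{-1}\alpha_s)<0$. If $su\preceq_L\xi$, this condition is independent of $\sigma\in L_\xi$, by the last assertion of Lemma~\ref{lem:walls}. By the first assertion, the remaining pairs $(u,s)$ record exactly which roots of $\Cov(\xi)$ lie in $N(\sigma)$.
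\end{proof}

\subsection{The classes and their minimal and maximal elements}

We now find the image and the fibers of $\chi_\xi$. In this subsection $w:=\xi^{-1}w_0$.

\begin{lemma}\label{lem:prime}
Let $\beta=u^{-1}\alpha_s\in\Cov(\xi)$ with $u\preceq_L\xi$, and put
\[
j_\beta:=u^{-1}(u\vee s),\qquad m_\beta:=u^{-1}(uw\wedge sw_0).
\]
Then $\{\sigma\in L_\xi\mid\beta\in N(\sigma)\}=[j_\beta,w]_R$ and $\{\sigma\in L_\xi\mid\beta\notin N(\sigma)\}=[e,m_\beta]_R$.
\end{lemma}
\begin{proof}
The two sets contain $w$ and $e$, respectively. Since $N(u^{-1})\subseteq N(\xi^{-1})$ is disjoint from $N(w)$, left multiplication by $u$ is an isomorphism $L_\xi\to[u,uw]_R$. Also, $\beta\in N(\sigma)$ if and only if $\alpha_s\in N(u\sigma)$. Now $\alpha_s\in N(x)$ is equivalent to $s\preceq_Rx$, and $\alpha_s\notin N(x)$ is equivalent to $x\preceq_Rsw_0$. So the two sets are mapped onto $[u\vee s,uw]_R$ and $[u,uw\wedge sw_0]_R$.
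\end{proof}

For $\beta,\beta'\in\Cov(\xi)$, write
\[
\beta\tle\beta'\quad\text{if}\quad\beta'\in\cone\bigl(N(\xi^{-1})\cup\{\beta\}\bigr).
\]
The following is our main result. Empty joins and meets in it are taken in $L_\xi$.

\begin{theorem}\label{thm:main}
Let $W$ be any finite Coxeter group.
\begin{enumerate}
\item For each $\xi\in W$, the relation $\tle$ is a partial order on $\Cov(\xi)$, and $\chi_\xi$ is a lattice homomorphism from $L_\xi$ onto the distributive lattice of its order ideals.
\item The equivalence classes of $\Deq$ are, without repetition, the sets
\[
C(\xi,\Lambda):=\{I(\xi,\sigma)\mid\sigma\in L_\xi,\ \chi_\xi(\sigma)=\Lambda\},
\]
where $\xi\in W$ and $\Lambda$ is an order ideal of $\Cov(\xi)$. The same pairs $(\xi,\Lambda)$ index the isomorphism classes of weak Bruhat interval modules.
\item The map $\sigma\mapsto I(\xi,\sigma)$ is a poset isomorphism $[\sigma_0,\sigma_1]_R\to(C(\xi,\Lambda),\preceq)$, where
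\[
\sigma_0=\bigvee_{\beta\in\Lambda}j_\beta,\qquad \sigma_1=\bigwedge_{\beta\in\Cov(\xi)\setminus\Lambda}m_\beta .
\]
These two elements are also determined by
\begin{align*}
N(\sigma_0)&=\Phi^+\cap\cone\bigl(\Lambda\cup-N(\xi^{-1})\bigr),\\
N(\sigma_1)&=\Phi^+\setminus\cone\bigl((\Cov(\xi)\setminus\Lambda)\cup N(\xi^{-1})\bigr).
\end{align*}
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Apply Lemma~\ref{lem:farkas} to $R=N(\xi^{-1})\cup\{\beta\}$, for which $e\in X(R)$. It shows that $\beta\tle\beta'$ if and only if
\begin{equation}\label{eq:implication}
\beta'\in N(\sigma)\ \Longrightarrow\ \beta\in N(\sigma)\qquad\text{for all }\sigma\in L_\xi .
\end{equation}
Thus $\tle$ is reflexive and transitive. It is antisymmetric because a maximal chain of $L_\xi$ acquires the roots of $N(w)$ one at a time.

By \eqref{eq:implication}, each $\chi_\xi(\sigma)$ is an order ideal. By Lemma~\ref{lem:prime}, the condition $\beta\in N(\sigma)$ defines a principal filter of $L_\xi$ whose complement is a principal ideal. Hence $\chi_\xi$ takes meets to intersections and joins to unions. Finally, \eqref{eq:implication} is equivalent to $\beta\in N(j_{\beta'})$, so $\chi_\xi(j_{\beta'})$ is the principal ideal generated by $\beta'$. Every order ideal is a union of principal ones, so $\chi_\xi$ is surjective.

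(b) Combine (a) with Proposition~\ref{prop:invariant} and Theorem~\ref{thm:LYY}.

(c) By Lemma~\ref{lem:prime},
\begin{align*}
\{\sigma\in L_\xi\mid\chi_\xi(\sigma)\supseteq\Lambda\}&=X\bigl(N(\xi^{-1})\cup-\Lambda\bigr)=[\sigma_0,w]_R,\\
\{\sigma\in L_\xi\mid\chi_\xi(\sigma)\subseteq\Lambda\}&=X\bigl(N(\xi^{-1})\cup(\Cov(\xi)\setminus\Lambda)\bigr)=[e,\sigma_1]_R .
\end{align*}
Intersecting these sets gives the first assertion. A positive root $\beta$ lies in $N(\sigma_0)$ exactly when $x^{-1}(-\beta)>0$ for all $x$ in the first set. It lies outside $N(\sigma_1)$ exactly when $x^{-1}\beta>0$ for all $x$ in the second. Lemma~\ref{lem:farkas} now gives the two formulas.
\end{proof}

We can now locate the classes of descent intervals among all classes.

\begin{corollary}\label{cor:descent}
The class $C=C(\xi,\Lambda)$ contains a lower descent interval if and only if $\Lambda\subseteq\Delta$, and that interval is then $\min C$. It contains an upper descent interval if and only if $\xi(\Cov(\xi)\setminus\Lambda)\subseteq\Delta$, and that interval is then $\max C$.
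\end{corollary}
\begin{proof}
By (W3), $I(\xi,\sigma)$ is a lower descent interval exactly when $\sigma$ is a join of atoms of $L_\xi$. The atoms are the $s\in S$ with $\alpha_s\in\Cov(\xi)$, and they satisfy $\chi_\xi(s)=\{\alpha_s\}$ and $j_{\alpha_s}=s$. The first statement now follows from Theorem~\ref{thm:main}(a) and (c).

The elements $w_0w_0(J)$ for $J\subseteq S$ form the same set as the elements $w_0(J)w_0=\bigwedge_{s\in J}sw_0$. So $I(\xi,\sigma)$ is an upper descent interval exactly when $\sigma$ is a meet of coatoms of $L_\xi$. The coatoms are the elements $\xi^{-1}sw_0$ with $\beta=\xi^{-1}\alpha_s\in\Cov(\xi)$. Such a coatom has inversion set $N(w)\setminus\{\beta\}$ and equals $m_\beta$. The second statement follows in the same way.
\end{proof}

\subsection{A lattice-theoretic characterization in simply laced types}

We next ask whether $\Deq$ can be recovered from the abstract lattice $L_\xi$. This requires two lemmas on roots, in which $W$ is assumed to be simply laced. Thus two distinct positive roots have inner product $-1$, $0$ or $1$.

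Identify $\Delta$ with the vertex set of the Dynkin diagram. Fix $\gamma\in\Delta$, and let $\Gamma$ be the component containing it. For $\alpha\in\Gamma$, let $\mu_\alpha\in\Phi^+$ be the sum of the vertices on the path from $\gamma$ to $\alpha$, and put $\zeta_\alpha:=\mu_\alpha-\gamma$. For a subtree $\Theta\subseteq\Gamma$, let $\partial\Theta$ be the set of vertices outside $\Theta$ that are adjacent to it.

\begin{lemma}\label{lem:cut}
Let $\delta=\sum_{\alpha}c_\alpha\alpha$ be a positive root with $(\gamma,\delta)=-1$ and $c_\gamma\ge1$.
\begin{enumerate}
\item For $\alpha\in\Gamma\setminus\{\gamma\}$, we have $(\delta,\zeta_\alpha)\in\{0,1\}$.
\item If $\Theta$ is a subtree containing $\gamma$ and $(\delta,\alpha)=0$ for all $\alpha\in\Theta\setminus\{\gamma\}$, then $\sum_{\alpha\in\partial\Theta}c_\alpha\ge c_\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The positive root $\zeta_\alpha$ differs from $\delta$, so $(\delta,\zeta_\alpha)\le1$. Since $\gamma+\delta$ is a positive root, $(\gamma+\delta,\zeta_\alpha)\ge-1=(\gamma,\zeta_\alpha)$.

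(b) We have two cases.

\emph{Case 1: $\Theta$ contains no trivalent vertex of $\Gamma$.} Let $M\ge c_\gamma$ be the largest coefficient on $\Theta$. For $\alpha\in\Theta$, the inequality $(\delta,\alpha)\le0$ bounds $2c_\alpha$ by the sum of the coefficients of its at most two neighbors. If every coefficient on $\partial\Theta$ were less than $M$, then each vertex of $\Theta$ with coefficient $M$ would have two such neighbors in $\Theta$. This is impossible in a finite tree, so some coefficient on $\partial\Theta$ is at least $M$.

\emph{Case 2: $\Theta$ contains the trivalent vertex.} Each component of $\Gamma\setminus\Theta$ is a path $\eta_1,\dots,\eta_r$ ending at a leaf of $\Gamma$, with $\eta_1$ adjacent to some $\eta_0\in\Theta$. Put $d_k:=c_{\eta_k}-c_{\eta_{k+1}}$ for $0\le k\le r$, where $c_{\eta_{r+1}}:=0$. Then $(\delta,\eta_k)=d_k-d_{k-1}$ for $k\ge1$. By the hypothesis on $\Theta$ and by (a),
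\[
d_k-d_0=(\delta,\zeta_{\eta_k})\in\{0,1\}\qquad(1\le k\le r).
\]
If $d_0<0$, then all $d_k\le0$ and $c_{\eta_0}=\sum_{k=0}^rd_k<0$, which is absurd. So all $d_k\ge0$, and summation by parts gives
\[
\sum_{k=1}^rc_{\eta_k}(\delta,\eta_k)=\sum_{k=1}^r(d_k-d_0)d_k\le\sum_{k=1}^rd_k=c_{\eta_1}.
\]
Summing over the components, we get
\[
2=(\delta,\delta)=\sum_{\alpha\in\Gamma}c_\alpha(\delta,\alpha)\le-c_\gamma+\sum_{\alpha\in\partial\Theta}c_\alpha .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:second}
Let $w\in W$ satisfy $N(w)\cap\Delta=\{\gamma\}$. If $\delta\in N(w)$ and $\gamma+\delta$ is a root, then $\gamma+\delta$ is a sum of two elements of $N(w)\setminus\{\gamma\}$.
\end{lemma}
\begin{proof}
We have $(\gamma,\delta)=-1$. Choose a linear form $h$ that is positive on $N(w)$ and negative on $\Phi^+\setminus N(w)$. Then $h(\alpha)<0$ for every simple root $\alpha\ne\gamma$. As $h(\delta)>0$, the root $\delta=\sum c_\alpha\alpha$ has $c_\gamma\ge1$.

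For $0\le\theta<h(\gamma)$, the set $\Theta_\theta:=\{\alpha\in\Gamma\mid h(\mu_\alpha)>\theta\}$ is a subtree containing $\gamma$. A vertex $\alpha\ne\gamma$ lies in $\partial\Theta_\theta$ only when $h(\mu_\alpha)\le\theta<h(\mu_\alpha)-h(\alpha)$. Suppose that $\delta$ is orthogonal to $\Theta_0\setminus\{\gamma\}$. Then Lemma~\ref{lem:cut}(b) applies to every $\Theta_\theta$, and integrating over $\theta$ gives
\[
c_\gamma h(\gamma)\le-\sum_{\alpha\ne\gamma}c_\alpha h(\alpha).
\]
This contradicts $h(\delta)>0$.

Hence we may choose $\alpha\in\Theta_0\setminus\{\gamma\}$ with $(\delta,\alpha)\ne0$, as close to $\gamma$ as possible. Then $(\delta,\zeta_\alpha)=(\delta,\alpha)$, and this equals $1$ by Lemma~\ref{lem:cut}(a). So $\delta-\zeta_\alpha$ is a root, and it is positive because $c_\gamma\ge1$. The form $h$ is positive on $\mu_\alpha$ and on $\delta-\zeta_\alpha$, so both lie in $N(w)$. Their sum is $\gamma+\delta$. Neither equals $\gamma$, since $\alpha\neq\gamma$ and $(\delta-\zeta_\alpha,\gamma)=0$.
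\end{proof}

\begin{theorem}\label{thm:universal}
The following are equivalent for a finite Coxeter group $W$.
\begin{enumerate}
\item $W$ is simply laced.
\item For every $\xi\in W$, every lattice homomorphism from $L_\xi$ to a distributive lattice factors through $\chi_\xi$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (a). For $w\in W$ and $\beta\in N(w)$, let $\phi_\beta:[e,w]_R\to\{0,1\}$ be the indicator function of the condition $\beta\in N(\sigma)$.

\emph{Claim 1. If $\beta$ is a sum of two elements of $N(w)$, then $\phi_\beta$ does not preserve joins.}

We use induction on $\ell(w)$. Suppose that some $\alpha_s\in N(w)$ is absent from some such decomposition of $\beta$. Since $N(w)=\{\alpha_s\}\sqcup sN(sw)$, the root $s\beta\in N(sw)$ is a sum of two elements of $N(sw)$. The map $x\mapsto sx$ identifies $[e,sw]_R$ with $[s,w]_R$, and $\phi_\beta(sx)=\phi_{s\beta}(x)$. So the induction hypothesis applies.

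Otherwise, every simple root of $N(w)$ occurs in every decomposition. By Lemma~\ref{lem:second}, $N(w)$ then has at least two simple roots $\alpha_r,\alpha_s$, and so $\beta=\alpha_r+\alpha_s$. Thus $\phi_\beta(r)=\phi_\beta(s)=0$, whereas $\phi_\beta(r\vee s)=1$.

\emph{Claim 2 {\rm(\cite[Section 2.3]{Enomoto})}. If $\beta\in N(w)$ is not such a sum, then $\ell(t_\beta w)=\ell(w)-1$.}

We include a short proof. Take a length-additive factorization $w=vsu$ with $\beta=v\alpha_s$, so that $t_\beta w=vu$. If $\ell(vu)<\ell(v)+\ell(u)$, there is a root $\eta\in N(v^{-1})\cap N(u)$. Then $-v\eta$ and $vs\eta$ lie in $N(w)$, and their sum is $-(\eta,\alpha_s)\beta$. This forces $(\eta,\alpha_s)=-1$, so the sum is $\beta$, a contradiction.

Now let $w=\xi^{-1}w_0$, and let $\phi:L_\xi\to\{0,1\}$ be a nonconstant lattice homomorphism. Its fibers have the form $[e,m]_R$ and $[j,w]_R$. Choose $j'$ covered by $j$, and write $N(j)=N(j')\sqcup\{\beta\}$. Since $j'\preceq_Rm$ and $j\not\preceq_Rm$, we have $\beta\notin N(m)$. Hence $\phi=\phi_\beta$. The two claims give $\ell(t_\beta w)=\ell(w)-1$, which means that $\beta\in\Cov(\xi)$. So $\phi$ factors through $\chi_\xi$. Homomorphisms to $\{0,1\}$ separate the points of a distributive lattice, and (b) follows.

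Conversely, suppose that $r,s\in S$ and that $rs$ has order at least $4$. Choose $\xi$ with $\xi^{-1}w_0=srs$. Then $L_\xi$ is a chain, hence distributive. Deleting the middle letter of $srs$ leaves a nonreduced word, so $s\alpha_r\notin\Cov(\xi)$ and $\chi_\xi(s)=\chi_\xi(sr)$. The identity map of $L_\xi$ therefore violates (b).
\end{proof}

Claim 1 is closely related to the contractibility of inversion triples. See \cite[Proposition 2.2]{GL} for freely braided elements, and \cite[Conjectures 4.19 and 4.20]{Enomoto} for questions of this kind about preprojective algebras.

\section{Tableaux and noncrossing path partitions}\label{sec:classical}

\subsection{The tableaux of an equivalence class}

Let $D$ be a \emph{diagram}, that is, a set of $n$ boxes in $\mathbb Z^2$, partially ordered componentwise. Write $a\searrow b$ if $a$ is strictly above and strictly to the left of $b$. Two boxes are incomparable exactly when they are related by $\searrow$. A \emph{link} is a pair $(a,b)$ such that $b$ covers $a$. A \emph{filling} is a bijection $T:D\to[n]$, and $P_T$ is the poset on $[n]$ obtained by transporting the order of $D$ along $T$. Call $T$ \emph{admissible} if $T(a)<T(b)$ whenever $a\searrow b$.

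\medskip\noindent\textbf{Convention.} Number the boxes $1,\dots,n$ up each column, taking the columns from left to right. Fillings thereby become elements of $\SG_n$. Let $\xi_D(i)$ be the position of box $i$ when the rows are read from left to right, starting at the bottom. The positive roots of $\SG_n$ are $e_j-e_i$ for $i<j$.\medskip

Put $\xi=\xi_D$. For $i<j$, we have $i\searrow j$ if $\xi(i)>\xi(j)$, and otherwise box $i$ is less than box $j$. Hence $T$ is admissible if and only if $T^{-1}\in L_\xi$. Likewise, $x\in\Sigma_L(P_T)$ if and only if $xT\preceq_L\xi$. Therefore
\begin{equation}\label{eq:filling}
\Sigma_L(P_T)=I(\xi,T^{-1})\qquad\text{for admissible }T.
\end{equation}
Every $\xi$ arises from its permutation diagram $D_\xi:=\{(i,\xi(i))\mid i\in[n]\}$, so every interval has the form \eqref{eq:filling}. By \cite[Lemma 2.1.4]{BB}, $e_j-e_i\in\Cov(\xi)$ if and only if $(i,j)$ is a link. Thus $\chi_\xi(T^{-1})$ is the set of links along which $T$ decreases.

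\begin{theorem}\label{thm:tableaux}
Let $T$ be an admissible filling of any diagram $D$, and let $C$ be the class of $\Sigma_L(P_T)$. Let $Q$ be the partial order on the boxes generated by the relations $a\prec_Qb$, where $T(a)<T(b)$ and the boxes $a,b$ are either incomparable in $D$ or joined by a link.
\begin{enumerate}
\item The map $U\mapsto\Sigma_L(P_U)$ is a poset isomorphism $(\Sigma_L(Q),\preceq_L)\to(C,\preceq)$.
\item The elements $\min C$ and $\max C$ correspond to the fillings
\begin{align*}
U_0(k)&=|\{i\mid i\preceq_Qk\}|+|\{i<k\mid i\text{ is incomparable to }k\text{ in }Q\}|,\\
U_1(k)&=|\{i\mid i\preceq_Qk\}|+|\{i>k\mid i\text{ is incomparable to }k\text{ in }Q\}|.
\end{align*}
\end{enumerate}
\end{theorem}
\begin{proof}
(a) A filling $U$ lies in $\Sigma_L(Q)$ exactly when it is admissible and decreases along the same links as $T$. Apply Proposition~\ref{prop:invariant} and \eqref{eq:filling}, noting that inversion exchanges $\preceq_L$ and $\preceq_R$.

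(b) By (a) and Theorem~\ref{thm:main}, $\Sigma_L(Q)$ has a least element $U_0$. If $i<k$ are incomparable in $Q$, then some $U\in\Sigma_L(Q)$ has $U(i)<U(k)$, and hence $U_0(i)<U_0(k)$. Counting the $i$ with $U_0(i)\le U_0(k)$ gives the first formula. The second is symmetric.
\end{proof}

Let $F_D^\downarrow$ be the filling that runs down the columns from left to right, and $F_D^\rightarrow$ the filling that runs rightward along the rows from top to bottom. By \cite[Section 4.1]{CNO}, the lower and upper descent intervals of $\SG_n$ are the sets $\Sigma_L(P_{F_D^\downarrow})$ and $\Sigma_L(P_{F_D^\rightarrow})$, respectively. A \emph{strictly upper-right pair} is a link whose boxes share neither a row nor a column.

Let $\mathcal T(D)$ be the set of admissible fillings that increase rightward along rows and downward along columns, ordered by $\preceq_L$. Up to reflection in a horizontal line, this is the poset of standard tableaux in \cite[Theorem 4.16]{CNO}.

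\begin{corollary}\label{cor:CNO}
Let $D$ be any diagram. Under $U\mapsto\Sigma_L(P_U)$, the class of $\Sigma_L(P_{F_D^\downarrow})$ is isomorphic to
\[
\{U\in\mathcal T(D)\mid U(a)<U(b)\text{ for every strictly upper-right pair }(a,b)\}.
\]
The same holds for $F_D^\rightarrow$ with the inequality reversed. Either class corresponds to all of $\mathcal T(D)$ if and only if $D$ has no strictly upper-right pair.
\end{corollary}
\begin{proof}
Both fillings lie in $\mathcal T(D)$. Along every strictly upper-right pair, $F_D^\downarrow$ increases and $F_D^\rightarrow$ decreases. The other links join consecutive boxes of a row or a column. So the descriptions follow from Theorem~\ref{thm:tableaux}. If a strictly upper-right pair exists, then each of the two fillings is missing from the class of the other.
\end{proof}

We turn to types $B_n$ and $D_n$. Realize $W$ as the group of permutations $U$ of $\{\pm1,\dots,\pm n\}$ with $U(-a)=-U(a)$, where in type $D_n$ an even number of $U(1),\dots,U(n)$ must be negative. For the relation between intervals and posets in type $B$, see \cite{KS}.

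\begin{corollary}\label{cor:BD}
Let $W$ have type $B_n$ or $D_n$, and let $\sigma_0,\sigma_1$ be as in Theorem~\ref{thm:main}(c). Form the centrally symmetric diagram with box $a$ at $(\sigma_0^{-1}(a),\sigma_1^{-1}(a))$. Then $C(\xi,\Lambda)$ is in bijection with the fillings $U\in W$ such that $U(a)<U(b)$ whenever box $a$ is lower-left of box $b$. In type $D_n$ no condition is imposed when $b=-a$.
\end{corollary}
\begin{proof}
Put $e_{-a}=-e_a$. Up to scaling, the positive roots are $e_b-e_a$ with $a<b$, where $b\ne-a$ in type $D_n$. Such a root lies in $N(U^{-1})$ exactly when $U(a)>U(b)$. So the condition on $U$ says that $N(\sigma_0)\subseteq N(U^{-1})\subseteq N(\sigma_1)$, and the bijection is $U\mapsto I(\xi,U^{-1})$.
\end{proof}

\subsection{The number of equivalence classes}

We return to $\SG_n$ and regard $D_\xi$ as a set of points in the plane. A root $e_l-e_k$ lies in the cone spanned by a set of roots $e_b-e_a$ if and only if the arrows $a\to b$ contain a directed path from $k$ to $l$. The relation $\searrow$ is transitive and never holds between the ends of a link. Hence the order on links is
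\begin{equation}\label{eq:order}
(i,j)\tle(k,l)\iff(k=i\text{ or }k\searrow i)\ \text{ and }\ (j=l\text{ or }j\searrow l).
\end{equation}

\begin{example}
Let $\xi=13245$. The links are $(1,2)$, $(1,3)$, $(2,4)$, $(3,4)$ and $(4,5)$. The only nontrivial relations are $(1,2)\tle(1,3)$ and $(3,4)\tle(2,4)$. So the $60$ intervals of shape $\xi$ form $3\cdot3\cdot2=18$ classes. For $\Lambda=\{(1,2),(1,3)\}$, the order $Q$ is generated by $2\prec3\prec1$ and $3\prec4\prec5$. Thus $\Sigma_L(Q)=\{31245,41235,51234\}$, and the class is
\[
[23145,32145]_L\prec[23415,32415]_L\prec[23451,32451]_L .
\]
By Corollary~\ref{cor:descent}, it contains neither a lower nor an upper descent interval.
\end{example}

Draw each link as a line segment. A \emph{noncrossing path partition} of $D_\xi$ is a family of pairwise disjoint polygonal paths that cover $D_\xi$, each of which ascends along links. A single point counts as a path.

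\begin{theorem}\label{thm:paths}
Sending $C(\xi,\Lambda)$ to the set of maximal links of $\Lambda$ is a bijection from the classes of shape $\xi$ to the noncrossing path partitions of $D_\xi$.
\end{theorem}
\begin{proof}
Order ideals correspond to antichains. So it suffices to show that two distinct links are comparable if and only if they have the same lower end, have the same upper end, or meet at a point that is not a common end.

If two links have the same lower end, their upper ends are incomparable in $D_\xi$, so the links are comparable by \eqref{eq:order}. The same holds for a common upper end. In the remaining case of \eqref{eq:order} we have $k<i<j<l$ and $\xi(i)<\xi(k)<\xi(l)<\xi(j)$, so the segments cross.

Conversely, let $(i,j)$ and $(k,l)$ meet at a point $p$ that is not a common end. The rectangle spanned by a link contains no third point of $D_\xi$, so $p$ is interior to both segments and the four ends are distinct. The points $i,k$ are lower-left of $p$, and $j,l$ are upper-right of it. Since both pairs are links, $i$ and $k$ are incomparable, and so are $j$ and $l$. Say $k\searrow i$. Then $(k,l)$ has the smaller slope, which forces $j\searrow l$. Hence $(i,j)\tle(k,l)$.
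\end{proof}

\begin{lemma}\label{lem:ends}
An antichain of links is determined by its set of lower ends and its set of upper ends.
\end{lemma}
\begin{proof}
Suppose that two antichains $A\ne A'$ have the same lower ends and the same upper ends. Each is a bijection between these two sets. Hence there are periodic sequences $(a_k)$ and $(b_k)$ with
\[
(a_k,b_k)\in A,\qquad(a_{k+1},b_k)\in A',\qquad a_k\ne a_{k+1},\qquad b_k\ne b_{k+1}.
\]
The points $a_k,a_{k+1}$ are both covered by $b_k$, so they are related by $\searrow$. The points $b_k,b_{k+1}$ both cover $a_{k+1}$, so they are too. As $A$ and $A'$ are antichains, \eqref{eq:order} gives
\[
a_k\searrow a_{k+1}\iff b_k\searrow b_{k+1}\iff a_{k+1}\searrow a_{k+2}.
\]
Thus $(a_k)$ is strictly monotone, contradicting periodicity.
\end{proof}

\begin{theorem}\label{thm:count}
Let $q_n$ be the number of equivalence classes in $\SG_n$, or equivalently the number of isomorphism classes of its weak Bruhat interval modules.
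\begin{enumerate}
\item We have $q_n\le\binom{2n-2}{n-1}\,n!$ and $q_{m+n}\ge\binom{m+n}{m}q_mq_n$.
\item The limit $\kappa=\lim_{n\to\infty}(q_n/n!)^{1/n}$ exists, and $(9/2)^{1/4}\le\kappa\le4$.
\item The proportion of classes containing a lower or upper descent interval tends to $0$ exponentially fast.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) The lower and upper ends of an antichain are subsets of $\{1,\dots,n-1\}$ and $\{2,\dots,n\}$ of equal size. By Lemma~\ref{lem:ends}, each shape has at most $\sum_k\binom{n-1}{k}^2=\binom{2n-2}{n-1}$ classes.

For the second inequality, place a permutation diagram of size $m$ to the left of one of size $n$, and interleave their rows in any of $\binom{m+n}{m}$ ways. The links of each part remain links, with the same order relations. By \eqref{eq:order}, links from different parts are incomparable. So two antichains combine into one, and all the data can be recovered from the result.

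(b) By (a) and Fekete's lemma, the limit exists, equals $\sup_n(q_n/n!)^{1/n}$, and is at most $4$. For $n=4$, formula \eqref{eq:order} gives the following numbers of classes.
\[
\begin{array}{l|c}
\xi&\text{classes of each shape}\\\hline
1324&9\\
1234&8\\
1243,\ 1342,\ 1423,\ 2134,\ 2143,\ 2314,\ 3124&6\\
2413,\ 3142&5\\
1432,\ 2341,\ 3214,\ 3412,\ 4123&4\\
2431,\ 3241,\ 4132,\ 4213&3\\
3421,\ 4231,\ 4312&2\\
4321&1
\end{array}
\]
Hence $q_4=108$ and $\kappa^4\ge108/24=9/2$.

(c) We have $w_0(J)\preceq_L\rho$ exactly when $\rho$ is longest in its coset $\rho\SG_J$. So lower descent intervals are counted by the ordered set partitions of $[n]$, and there are $O(n!\,(\ln2)^{-n})$ of them. Left multiplication by $w_0$ shows that there are equally many upper descent intervals. Finally, $1/\ln2<1.45<(9/2)^{1/4}$.
\end{proof}

\section{Poset modules beyond weak Bruhat intervals}\label{sec:posets}

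The relation $\Deq$ makes sense for all the subposets $\Sigma_L(P)$ of $(\SG_n,\preceq_L)$. The classification of the modules $\bfM_P$ is listed as open in \cite[Section 1]{CNO}, and Theorem~\ref{thm:LYY} suggests $\Deq$ as the answer. We show that $\bfM_P$ does not even determine the underlying poset.

\begin{theorem}\label{thm:counter}
For $n\ge6$, there are $2^{\lfloor n/6\rfloor}$ posets on $[n]$ that are pairwise nonisomorphic as unlabeled posets and whose modules are all isomorphic. No two of their sets $\Sigma_L(P)$ are related by $\Deq$.
\end{theorem}
\begin{proof}
Represent $z\in\Sigma_L(P)$ by the word $z^{-1}(1)\cdots z^{-1}(n)$, and write $\pi_i=\pi_{(i,i+1)}$. Then $\pi_i$ fixes a word with a descent in position $i$. At an ascent, it swaps the two letters if they are incomparable in $P$, and otherwise gives $0$.

Let $R$ be the disjoint union of the chains $5\prec2$ and $3\prec1\prec6\prec4$. Obtain $P$ from $R$ by adding the relation $3\prec2$, and $P'$ by adding $5\prec4$. In $P$ there are four elements above $3$, whereas no element of $P'$ has more than three elements above it. So $P\not\cong P'$.

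Consider the following basis words of $\bfM_R$:
\[
x=523164,\qquad x'=532164,\qquad y=316452,\qquad y'=316542 .
\]
The words of $P$ are those of $R$ other than $x$, and the words of $P'$ are those other than $y$. The action never moves a smaller letter in front of a larger one. Hence $\bfM_P$ and $\bfM_{P'}$ are submodules of $\bfM_R$ of codimension one.

The operators $\pi_1,\pi_3,\pi_5$ fix all four words. Moreover,
\begin{align*}
\pi_2x=\pi_2x'&=x',& \pi_4x=\pi_4x'&=0,\\
\pi_2y=\pi_2y'&=0,& \pi_4y=\pi_4y'&=y' .
\end{align*}
So $x-x'$ and $y-y'$ span isomorphic one-dimensional submodules, and
\[
\bfM_P\oplus\mathbb C(x-x')=\bfM_R=\bfM_{P'}\oplus\mathbb C(y-y').
\]
The Krull--Schmidt theorem gives $\bfM_P\cong\bfM_{P'}$.

For general $n$, take an ordinal sum of $\lfloor n/6\rfloor$ blocks, where the $r$th block is $P$ or $P'$ with labels shifted by $6(r-1)$. Place the remaining labels on top as an increasing chain. The module is the tensor product of the modules of the blocks, and each $\pi_i$ not internal to a block acts as $0$. So its isomorphism class does not depend on the choices. The first $r$ blocks form the unique order ideal of size $6r$, so different choices give nonisomorphic posets.

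Finally, for any poset $Q$ on $[n]$, the set $\Sigma_L(Q)$ contains the weak interval between any two of its comparable elements, and its Hasse diagram is connected. The proof of \eqref{eq:translation} therefore shows that a descent-preserving isomorphism between two such sets is a right translation. A right translation corresponds to a relabeling of the poset, which proves the last assertion.
\end{proof}

\section{Further avenues}

\begin{enumerate}[label={\rm(\arabic*)}]
\item What is the value of the constant $\kappa$ in Theorem~\ref{thm:count}?
\item Proposition~\ref{prop:invariant} does not use the finiteness of $W$, provided that $L_\xi$ is defined as $X(N(\xi^{-1}))$. Which subsets of $\Cov(\xi)$ occur as $\chi_\xi(\sigma)$ when $W$ is infinite?
\item The classification of all the modules $\bfM_P$ remains open. Is every isomorphism between them accounted for by descent-preserving relabelings and by exchanges of direct summands like the one in Theorem~\ref{thm:counter}?
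\end{enumerate}

\end{document}
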